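\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral multipliers and negative spectrum]{Spectral multipliers for Schr\"odinger operators with negative spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheng derived the H\"ormander multiplier theorem for $H=-\Delta+V$ on $\R^n$, with the sharp smoothness $s>n/2$, from a weighted $L^2$ estimate and a weighted $L^\infty$ estimate. We show that the second estimate can always be replaced by an on-diagonal bound. We then characterize, by a Wiener type condition, the compact sets $K\subset(-\infty,0]$ such that unweighted estimates alone suffice for all $H$ with negative spectrum in $K$. If the condition holds, the theorem is true in every dimension, including the weak type $(1,1)$ bound. If it fails, there is a potential on the line for which the theorem is false on every $L^p$, $p\ne2$. In one dimension we also remove the resonance hypothesis for potentials with a finite first moment.
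\end{abstract}

\maketitle

\section{Introduction}

Consider $H=-\Delta+V$ on $\R^n$, defined as a form sum, where $V\in L^1_{loc}$ is real and its negative part has form bound less than one relative to $-\Delta$. We ask when $\mu(H)$ is of weak type $(1,1)$, and hence bounded on $L^p$ for $1<p<\infty$, for all $\mu$ with
\[
\|\mu\|_{W^s_{q,sloc}}:=\sup_{t>0}\|\vphi\,\mu(t\cdot)\|_{W^s_q(\R)}<\infty,\qquad s>n/2 .
\]
Here $q=2$ or $\infty$, and $W^s_\infty$ is the H\"older--Zygmund space. The cutoff is $\vphi=\Phi-\Phi(2\,\cdot)$, where $\Phi\in C_0^\infty([-1,1])$, $0\le\Phi\le1$ and $\Phi=1$ on $[-\frac12,\frac12]$. For $V=0$ this is H\"ormander's theorem \cite{Hor}, and $n/2$ cannot be lowered.

Hebisch \cite{He} treated $V\ge0$ with $q=2$ and $s>(n+1)/2$. For nonnegative operators with Gaussian heat kernel bounds, $s>n/2$ suffices if $q=\infty$, and also if $q=2$ and a Plancherel estimate holds \cite{DOS}. When $H\ge0$, finite speed of propagation turns on-diagonal bounds into Gaussian bounds \cite{CS}, so no spatial decay has to be assumed; see \cite{COSY}. A version that assumes polynomial decay and uses no semigroup is in \cite{COSY2}.

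The argument by finite speed of propagation breaks down in the presence of negative spectrum, where $\cos(t\sqrt H)$ grows exponentially. Decaying potentials with finitely many bound states have been handled by scattering theory, for instance in \cite{W,DF} on the line and in \cite{Ho,BG1,BG3} on $\R^3$. For general $V$ and $n$, Zheng \cite[Theorem 1.2]{Z} proved
\begin{equation}\label{e:weak}
\|\mu(H)\|_{L^1\to L^{1,\infty}}\le C\|\mu\|_{W^s_{q,sloc}}
\end{equation}
with $q=2$ under two hypotheses on the decay of kernels. With $\lambda_j=2^{-j/2}$, $j\in\Z$, they are
\begin{gather}
\sup_y\big\||x-y|^s\phi(\lambda_j^2H)(x,y)\big\|_{L^2_x}\le C\lambda_j^{s-n/2}\|\phi\|_{W^s_2},\quad \supp\phi\subset\{\tfrac14\le|E|\le1\},\label{e:a}\\
|\phi(\lambda_j^2H)(x,y)|\le C_\phi\lambda_j^{-n}\int(1+\lambda_j^{-1}|x-y-u|)^{-n-\eps}d\zeta(u),\label{e:b}
\end{gather}
the latter for a finite measure $\zeta$ and all $\phi\in W_2^{n+\eps}$ supported in $[-1,1]$.

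We work instead with two conditions that contain no spatial decay. We write $\|T\|_{p\to q}$ for the norm from $L^p$ to $L^q$ and $\chi_X$ for the indicator of $X$.

\begin{assumption}
There is a constant $A$ such that for all $r>0$:

\textup{(D)} (On-diagonal estimate) $\|\chi_{[-r^2,r^2]}(H)\|_{1\to2}\le Ar^{n/2}$.

\textup{(P)} (Plancherel estimate) $\|\phi(r^{-2}H)\|_{1\to2}\le Ar^{n/2}\|\phi\|_2$ for all continuous $\phi$ supported in $[\frac18,2]$.
\end{assumption}

Condition (D) follows from \eqref{e:b} with $\phi=\Phi$ when the weight is discarded. Condition (P) is the analogue of \eqref{e:a} with $s=0$, at positive energies only. Our first theorem therefore contains \cite[Theorem 1.2]{Z}.

\begin{theorem}\label{t:abs}
Let $H$ be any selfadjoint operator on $L^2(\R^n)$ that satisfies \textup{(D)}, and \eqref{e:a} for some $s>n/2$. Then \eqref{e:weak} holds with $q=2$.
\end{theorem}

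One would like to remove the weight from \eqref{e:a} as well. This cannot be done without a restriction. The operator $H=-\Delta-1$ on $\R^2$ satisfies (D) and (P), but $\chi_{(0,\infty)}(H)$ is unbounded on $L^p$ for $p\neq2$ by Fefferman's theorem \cite{F}. Our main result identifies the restriction on the negative spectrum that is needed.

For $a,b>0$ let $\rho(a,b)=|a-b|/(a+b)$. For a compact set $F\subset(0,\infty)$ and $t>0$, let $\deg(F,t)$ be the least $d$ for which there are $a_1,\dots,a_d>0$ with
\[
\prod_{l=1}^d\rho(\ka,a_l)\le e^{-t}\qquad\text{for all }\ka\in F,
\]
so that $\deg(\emptyset,t)=0$. Given a compact set $K\subset(-\infty,0]$, put $S=\{\ka>0:-\ka^2\in K\}$, $S_j=S\cap[2^j,2^{j+1}]$ and
\begin{equation}\label{e:W}
\cW(K)=\sup_{L>0}\sum_{j:\,2^jL\ge1}\frac{\deg(S_j,2^jL)}{2^jL}.
\end{equation}

\begin{theorem}\label{t:main}
Let $K\subset(-\infty,0]$ be compact.

\textup{(a)} Suppose $\cW(K)<\infty$. Let $H=-\Delta+V$ on $\R^n$ satisfy \textup{(D)} and $\spec H\subset K\cup[0,\infty)$, and let $s>n/2$. Then \eqref{e:weak} holds with $q=\infty$. If \textup{(P)} also holds, then \eqref{e:weak} holds with $q=2$ for all $\mu$ that vanish on $(-\infty,0]$. The constants depend only on $n,s,A$ and $\cW(K)$. If $\sup_j\#S_j<\infty$, the vanishing condition can be omitted, with a constant that also depends on this supremum.

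\textup{(b)} Suppose $\cW(K)=\infty$. Then there are a bounded continuous $V$ on $\R$ and a function $\mu$ with the following properties. The operator $H=-d^2/dx^2+V$ satisfies \textup{(D)}, \textup{(P)} and $\spec H\subset K\cup[0,\infty)$. The function $\mu$ vanishes on $(-\infty,0]$, and $\sup_{E>0}|E^k\mu^{(k)}(E)|<\infty$ for all $k\ge0$. The operator $\mu(H)$ is unbounded on $L^p(\R)$ for every $p\ne2$.
\end{theorem}

The condition is easy to test. Since $\rho\le\frac13$ on a dyadic interval,
\begin{equation}\label{e:deg}
\deg(S_j,t)\le\min(\#S_j,\lceil t\rceil).
\end{equation}
Thus $\cW(K)\le2\sup_j\#S_j$, which covers finite sets and geometric sequences of eigenvalues, of any multiplicity. Each term in \eqref{e:W} is at most $2$, so finiteness of $\cW(K)$ depends only on the part of $K$ near $0$. In the other direction, Chebyshev's bound for monic polynomials gives $\deg([1,2],t)\ge t/\log16$. By scaling and compactness, $\cW(K)=\infty$ if $K$ contains a sequence $E_k\uparrow0$ with $E_{k+1}/E_k\to1$. Similarly, for the bands $S=\bigcup_{j\le0}2^j[1,1+e^{-1/\eps_j}]$, $0<\eps_j\le1$, the condition is $\sum\eps_j<\infty$, a series of Wiener type.

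\begin{remark}
Theorem \ref{t:main} characterizes the sets $K$ for which (D) and (P) suffice in all dimensions, or equivalently on the line. We do not know whether a weaker condition is enough in a fixed dimension $n\ge2$. For an individual operator the condition need not be necessary, as $-d^2/dx^2-1$ shows.
\end{remark}

On the line the unweighted estimates are quick to verify. Let $\cR(K)$ be the set of locally uniform limits of multisoliton potentials whose eigenvalues lie in $K$ (see Section \ref{s:one}). Such limits, which need not decay, are studied in \cite{M,GKZ}.

\begin{theorem}\label{t:one}
Let $n=1$ and $s>1/2$.

\textup{(a)} If $\int(1+|x|)|V|\,dx<\infty$, then \eqref{e:weak} holds with $q=2$, whether or not zero is a resonance. The constant depends only on $s$ and an upper bound for $\int|x||V|\,dx$.

\textup{(b)} The estimate \eqref{e:weak} with $q=2$ holds for all $V\in\cR(K)$ and all $\mu$ vanishing on $(-\infty,0]$ if and only if $\cW(K)<\infty$. The constant is then uniform on $\cR(K)$.
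\end{theorem}

In \cite[Theorem 1.4]{Z} the resonant case requires a second moment of $V$. For dispersive estimates, the second moment was removed in \cite{EKMT} by a different method.

\subsection{Decay of the resolvent at low energy}
The main step for Theorem \ref{t:main}(a) is to show that $(H\pm ir^2)^{-1}$ decays exponentially on the length scale $1/r$, as it would if $H\ge0$. We multiply matrix elements of $(H+\zeta^2)^{-1}$ by a Blaschke product that is very small on $S$ and apply the Phragm\'en--Lindel\"of principle. Each zero $a$ costs a distance $2/a$, and $\cW(K)<\infty$ guarantees that a fixed fraction of the distance is left. The use of this principle for off-diagonal estimates follows \cite{CS}. Related potential theoretic bounds on the growth of solutions on a half-line appear in \cite{EL}.

For part (b) we show that this cost is real. At low energy a soliton with eigenvalue $-a^2$ acts like a rod of length $2/a$ that is crossed instantly, and we insert such rods at many scales. The comparison of solitons with hard rods is familiar from soliton gases \cite{BDE,Do}.

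Section \ref{s:cz} contains the proof of Theorem \ref{t:abs}, and Sections \ref{s:res} and \ref{s:wei} that of Theorem \ref{t:main}(a). Section \ref{s:one} verifies (D) and (P) on the line, and Section \ref{s:nec} constructs the counterexamples.

\section{The weak-(1,1) estimate}\label{s:cz}

Write $\Phi_j=\Phi(2^{-j}\cdot)$ and $\vphi_j=\vphi(2^{-j}\cdot)$, so that $1-\Phi_j=\sum_{i>j}\vphi_i$. For $p=1,2$ and $d>0$ let
\[
\|T\|_{p,d}=\sup\{\|\chi_XT\chi_Y\|_{p\to2}:\dist(X,Y)\ge d\}.
\]
Condition (D) excludes an eigenvalue at $0$, so the value $\mu(0)$ plays no role.

\begin{proposition}\label{p:cz}
Let $H$ be selfadjoint and satisfy \textup{(D)}. Let $\sigma>n/2$ and $|\mu|\le A$. Suppose that for both $m=\mu$ and $m=1$,
\begin{equation}\label{e:dyad}
\|(m\vphi_j)(H)\|_{1,d}\le A\lambda_j^{\sigma-n/2}d^{-\sigma},\qquad j\in\Z,\ d\ge\lambda_j .
\end{equation}
Then $\|\mu(H)\|_{L^1\to L^{1,\infty}}\le C(n,\sigma,A)$.
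\end{proposition}

By Minkowski's inequality \eqref{e:a} implies \eqref{e:dyad} with $\sigma=s$, once $\mu$ is normalized. So Theorem \ref{t:abs} follows. The proof below uses the scheme of \cite{He,DM}, with $L^2$ averages in place of pointwise bounds as in \cite{BK,HM}. The additional observation is that $\Phi_j(H)$ agrees with $-\sum_{i>j}\vphi_i(H)$ off the diagonal, so its decay need not be assumed.

\begin{proof}
Summing \eqref{e:dyad} gives
\begin{equation}\label{e:sum}
\|(m(1-\Phi_j))(H)\|_{1,d}\le C\lambda_j^{\sigma-n/2}d^{-\sigma},\qquad d\ge\lambda_j .
\end{equation}
Let $f\in L^1\cap L^2$ and $\alpha>0$. The Calder\'on--Zygmund decomposition gives $f=g+\sum_Qb_Q$, where the $Q$ are disjoint dyadic cubes, $b_Q=f\chi_Q$, and
\[
|g|\le\alpha,\qquad\|b_Q\|_1\le2^n\alpha|Q|,\qquad\sum|Q|\le\|f\|_1/\alpha .
\]
Put $u_Q=\Phi_j(H)b_Q$, where $\lambda_j$ is the side length of $Q$.

\smallskip\noindent\textbf{a. High energy part.}
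By \eqref{e:sum} with $m=\mu$, the $L^2$ norm of $\mu(H)(b_Q-u_Q)$ outside $2^kQ$ is at most $C2^{-k\sigma}\alpha|Q|^{1/2}$ for $k\ge2$. The Cauchy--Schwarz inequality on the sets $2^{k+1}Q\setminus2^kQ$ gives
\begin{equation}\label{e:high}
\sum_Q\|\mu(H)(b_Q-u_Q)\|_{L^1(\R^n\setminus4Q)}\le C\alpha\sum_Q|Q|\le C\|f\|_1 .
\end{equation}

\noindent\textbf{b. Low energy part.}
By (D), $\|u_Q\|_2\le C\alpha|Q|^{1/2}$. Since $b_Q$ vanishes off $Q$, \eqref{e:sum} with $m=1$ bounds the $L^2$ norm of $u_Q$ outside $2^kQ$ by $C2^{-k\sigma}\alpha|Q|^{1/2}$ for $k\ge2$. Hence, for $v\in L^2$,
\[
|\langle u_Q,v\rangle|\le C\alpha|Q|^{1/2}\sum_{k\ge2}2^{-k\sigma}\|v\|_{L^2(2^kQ)}\le C\alpha\int_Q(M_{HL}|v|^2)^{1/2},
\]
where $M_{HL}$ is the Hardy--Littlewood maximal operator. Kolmogorov's inequality gives $\int_\Omega(M_{HL}|v|^2)^{1/2}\le C|\Omega|^{1/2}\|v\|_2$ for every union $\Omega$ of our cubes. So $\sum u_Q$ converges in $L^2$ and
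\[
\Big\|g+\sum u_Q\Big\|_2^2\le C\alpha\|f\|_1 .
\]
Now apply Chebyshev's inequality to $\mu(H)(g+\sum u_Q)$ in $L^2$, use \eqref{e:high} off $\bigcup4Q$, and note that $|\bigcup4Q|\le C\|f\|_1/\alpha$.
\end{proof}

\begin{remark}
Condition (D) cannot be omitted from Theorem \ref{t:abs}. Let $H$ be the orthogonal projection onto the span of bounded unit vectors $u_k$ with disjoint compact supports and $\|u_k\|_p\|u_k\|_{p'}\to\infty$. Then $H$ is unbounded on $L^p$. Shrinking $u_k$ by a factor $\eps$ preserves this product and multiplies $\|u_k\|_\infty(\operatorname{diam}\supp u_k)^s$ by $\eps^{s-n/2}$. So \eqref{e:a} can be arranged.
\end{remark}

\section{Resolvent estimates}\label{s:res}

In this section $H=-\Delta+V$, $\spec H\subset K\cup[0,\infty)$ and $\cW=\cW(K)<\infty$. Conditions (D) and (P) are not used.

\begin{proposition}\label{p:res}
There are $C,c>0$, depending only on $\cW$, such that
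\[
\|(H\pm ir^2)^{-1}\|_{2,d}\le Cr^{-2}e^{-crd},\qquad r,d>0 .
\]
\end{proposition}

We need two lemmas. The first is the usual Combes--Thomas estimate \cite{CT}.

\begin{lemma}\label{l:ct}
If $H\ge-\ka_0^2$ with $\ka_0\ge0$, and $\zeta\ge\ka_0+1$, then $\|(H+\zeta^2)^{-1}\|_{2,d}\le e^{-(\zeta-\ka_0-1)d}$.
\end{lemma}

\begin{proof}
Let $f$ vanish off $Y$ and $u=(H+\zeta^2)^{-1}f$. Put $a=\zeta-\ka_0-1$ and $w=\exp(a\min(\dist(\cdot,Y),d))$. If $\mathfrak h$ is the form of $H+\zeta^2$, then
\[
\re\langle f,w^2u\rangle=\mathfrak h[wu]-\|u\nabla w\|_2^2\ge(\zeta^2-\ka_0^2-a^2)\|wu\|_2^2\ge\|wu\|_2^2 .
\]
Thus $\|wu\|_2\le\|wf\|_2=\|f\|_2$.
\end{proof}

\begin{lemma}\label{l:bl}
There is $c_0=c_0(\cW)\in(0,1]$ with the following property. If $rd\ge16/c_0$, there is a finite product
\[
F(\zeta)=e^{d\zeta}\prod_l\frac{\zeta-a_l}{\zeta+a_l},\qquad a_l>0,
\]
such that $\ell:=d-\sum_l2/a_l\ge c_0d$, $\ |F|\le e^{\ell r}$ on $S$, and $|F(2r(1\pm i))|\ge e^{2\ell r}$.
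\end{lemma}

\subsection{Proof of Proposition \ref{p:res}}
It suffices to estimate $(H\pm8ir^2)^{-1}$ for $rd\ge16/c_0$. Let $f,g$ be unit vectors in $L^2$ that vanish off two sets at distance at least $d$. Write
\[
h(\zeta)=\langle(H+\zeta^2)^{-1}f,g\rangle=\int\frac{d\nu(E)}{E+\zeta^2},
\]
where the spectral measure $\nu$ has total variation at most $1$. For $E<0$ in its support put $\ka=\sqrt{-E}\in S$. With $F$ from Lemma \ref{l:bl}, define for $\re\zeta>0$
\begin{align*}
G(\zeta)&=2\zeta F(\zeta)h(\zeta)-\int_{E<0}\frac{F(\ka)}{\zeta-\ka}\,d\nu(E)\\
&=\int_{E\ge0}\frac{2\zeta F(\zeta)}{E+\zeta^2}\,d\nu(E)+\int_{E<0}\Big(\frac{F(\zeta)}{\zeta+\ka}+\frac{F(\zeta)-F(\ka)}{\zeta-\ka}\Big)d\nu(E).
\end{align*}
The second expression shows that $G$ is holomorphic across $S$.

We have $|F(\zeta)|\le e^{d\re\zeta}$ for $\re\zeta\ge0$. Let $\re\zeta\ge1/d$. Then $|2\zeta/(E+\zeta^2)|\le2d$ for $E\ge0$, and $|\zeta+\ka|^{-1}\le d$. We estimate the difference quotient directly if $|\zeta-\ka|\ge1/d$, and otherwise by the maximum principle on the disc of radius $1/d$ about $\zeta$. This gives
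\[
|G(\zeta)|\le Cd\,(e^{d\re\zeta}+e^{\ell r}).
\]
So $G$ has exponential type in this half-plane and is at most $Cde^{\ell r}$ on its boundary. By Lemma \ref{l:ct} and the first expression, $G(\zeta)=O(\zeta)$ as $\zeta\to+\infty$ along the real axis. Apply the Phragm\'en--Lindel\"of principle to $e^{-\eps\zeta}G$, first in the two quadrants and then in the half-plane, and let $\eps\to0$. We obtain $|G|\le Cde^{\ell r}$ for $\re\zeta\ge1/d$.

At $\zeta=2r(1\pm i)$ we have $\zeta^2=\pm8ir^2$ and $|\zeta-\ka|\ge2r\ge1/d$. The first expression now yields $re^{2\ell r}|h(\zeta)|\le Cde^{\ell r}$. Hence $|h(\zeta)|\le Cr^{-2}(rd)e^{-c_0rd}$. \qed

\subsection{Proof of Lemma \ref{l:bl}}
We use two inequalities for a single factor:
\begin{equation}\label{e:factor}
\rho(\ka,a)\le e^{-2\ka/a}\quad(0<\ka\le a),\qquad
\Big|\frac{u(1\pm i)-a}{u(1\pm i)+a}\Big|\ge e^{-2u/a}\quad(u>0).
\end{equation}
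For the second, put $w=2u/a$. The square of the left side is $(1-w+w^2/2)/(1+w+w^2/2)\ge e^{-w}/e^w$. This proves the last assertion of the lemma for any choice of the $a_l$.

For the other assertions we may decrease $r$ to a power of $2$ with $rd\ge8/c_0$. Fix an integer $v\ge e^{16}$ and cut each $[2^j,2^{j+1}]$ with $2^j\ge r$ into $v$ equal closed intervals. On each of them $\rho\le e^{-16}$. List those that meet $S$ as $I_1,\dots,I_m$, from right to left. For $I_i\subset[2^j,2^{j+1}]$ put
\[
t_i=16\cdot2^j/r,\qquad\eps_i=\deg(S\cap I_i,t_i)/t_i .
\]
Since $t_i/16$ is an integer, $\eps_i\le1/16$. Taking $L=16/r$ in \eqref{e:W} gives $\sum\eps_i\le v\cW$. Set $c_0=e^{-16v\cW}$.

Let $B_i$ be a product of $\eps_it_i$ factors $(\zeta-a)/(\zeta+a)$ with $|B_i|\le e^{-t_i}$ on $S\cap I_i$. We may take its zeros in $I_i$, since moving a zero to the nearest point of $I_i$ does not increase $|B_i|$ there. Starting from $\ell_0=d$, define
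\[
k_i=\lceil r\ell_{i-1}/8\rceil,\qquad\ell_i=\ell_{i-1}-k_i\sum_{B_i(a)=0}2/a,
\]
with zeros counted by multiplicity. As long as $r\ell_{i-1}\ge8$ we have $k_i\le r\ell_{i-1}/4$, and so
\[
\ell_i\ge(1-8\eps_i)\ell_{i-1}\ge e^{-16\eps_i}\ell_{i-1}.
\]
By induction $\ell_i\ge c_0d\ge8/r$ for all $i$.

Let $F(\zeta)=e^{d\zeta}\prod_iB_i(\zeta)^{k_i}$, so that $\ell=\ell_m$. If $\ka\in S\cap I_i$, the zeros of $B_1,\dots,B_{i-1}$ are at least $\ka$, and $k_it_i\ge2^{j+1}\ell_{i-1}$. So \eqref{e:factor} gives $|F(\ka)|\le e^{\ell_{i-1}\ka-k_it_i}\le1$. If $\ka\le r$, all zeros are at least $\ka$ and $|F(\ka)|\le e^{\ell\ka}\le e^{\ell r}$. \qed

\section{Weighted $L^2$ estimates}\label{s:wei}

We keep the hypotheses of Section \ref{s:res} and assume (D). Smooth functions of $H$ are treated first.

\begin{lemma}\label{l:smooth}
For $\psi\in C_0^\infty([-2,2])$, integers $N>n$ and $r,d>0$,
\[
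\|\psi(r^{-2}H)\|_{1,d}\le C_Nr^{n/2}(rd)^{-N}\|\psi\|_{C^{N+3}} .
\]
\end{lemma}

\begin{proof}
Assume $\|\psi\|_{C^{N+3}}\le1$. Splitting $\R^n$ into $\{\dist(\cdot,Y)<d\}$ and its complement shows that $\|TT'\|_{2,d+d'}\le\|T\|_{2,d'}+\|T'\|_{2,d}$ for contractions $T,T'$ on $L^2$. Let $U=(H-ir^2)(H+ir^2)^{-1}$. It is unitary, and $U^{\pm1}=1\mp2ir^2(H\pm ir^2)^{-1}$. By Proposition \ref{p:res},
\[
\|U^k\|_{2,d}\le C|k|e^{-crd/|k|}\le C_N|k|^{N+1}(rd)^{-N},\qquad k\ne0 .
\]
The Fourier expansion $\psi(E)=\sum_k\psi_k\big(\frac{E-i}{E+i}\big)^k$ has $|\psi_k|\le C_N(1+|k|)^{-N-3}$. Therefore
\begin{equation}\label{e:L2}
\|\psi(r^{-2}H)\|_{2,d}\le C_N(rd)^{-N}.
\end{equation}

Let $T_0=\psi(r^{-2}H)$ and $T_i=\Phi(4^{-i}r^{-2}H)$ for $i\ge1$. These are contractions, and $T_i=T_iT_{i+1}$. Let $f\in L^1\cap L^2$ vanish off $Y$, and put
\[
X_i=\{\dist(\cdot,Y)\ge2^{-i/2}d\},\qquad a_i=\|\chi_{X_i}T_if\|_2 .
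\]
Split $T_{i+1}f$ into its parts on and off $X_{i+1}$. By \eqref{e:L2} at the scale $2^ir$ and by (D),
\[
a_i\le a_{i+1}+C_N(2^{i/2}rd)^{-N}(2^ir)^{n/2}\|f\|_1 .
\]
Also $a_i\le\|T_if-f\|_2\to0$. Summing over $i$ gives the required bound for $a_0$.
\end{proof}

\begin{lemma}\label{l:rough}
Let $n/2<\sigma<s$, $rd\ge1$ and $\supp\phi\subset\{\frac14\le|E|\le1\}$. Then
\[
\|\phi(r^{-2}H)\|_{1,d}\le Cr^{n/2}(rd)^{-\sigma}\|\phi\|_{W^s_q}
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $q=\infty$;
\item[(ii)] $q=2$, $\supp\phi\subset(0,\infty)$ and \textup{(P)} holds;
\item[(iii)] $q=2$, $\supp\phi\subset(-\infty,0)$ and $\sup_j\#S_j<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\|\phi\|_{W^s_q}=1$ and put $R=rd$. In cases (i) and (ii), take $\eta\in C_0^\infty([-\frac18,\frac18])$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil$. Let $T=R^{\sigma/s}$ and $\psi=\phi*T\eta(T\cdot)$. Then $\|\phi-\psi\|_q\le CT^{-s}$, so (D) or (P) gives
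\[
\|(\phi-\psi)(r^{-2}H)\|_{1\to2}\le Cr^{n/2}R^{-\sigma}.
\]
Moreover $\|\psi\|_{C^{N+3}}\le C_NR^{(N+3)\sigma/s}$. Since $\sigma<s$, Lemma \ref{l:smooth} with large $N$ finishes these cases.

In case (iii), $\phi$ is H\"older continuous of order $\alpha=\min(s-\frac12,\frac12)$. The spectrum of $r^{-2}H$ has at most $J=3\sup_j\#S_j$ points in $[-2,-\frac18]$. Put $\tau_0=R^{-s/\alpha}$ and $\tau_{k+1}=\tau_k^{J+1}$. For some $k\le J^2$, no distance between these points lies in $(\tau_{k+1},\tau_k]$. Choose a maximal subset with mutual distances greater than $\tau_k$, and let $p$ be the Lagrange polynomial of $\phi$ on it. Its coefficients are $O(\tau_k^{-J})$. Every remaining point is within $\tau_{k+1}$ of the subset, so at all the points
\[
|\phi-p|\le C(\tau_{k+1}^\alpha+\tau_k)\le CR^{-s}.
\]
Let $\psi$ be $p$ times a fixed cutoff supported in $[-2,-\frac18]$ and equal to $1$ on $[-1,-\frac14]$. Apply (D) to $\phi-\psi$, and Lemma \ref{l:smooth} with large $N$ to $\psi$.
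\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}
Apply Lemma \ref{l:rough} with $r=2^{j/2}$ to $\phi=\vphi$, using case (i), and to the restrictions of $\vphi\,\mu(2^j\cdot)$ to the two half-axes. This gives \eqref{e:dyad}, and Proposition \ref{p:cz} applies. \qed

\section{Unweighted estimates: One dimension}\label{s:one}

\subsection{Proof of Theorem \ref{t:one}(a)}
Let $\gamma\ge\int|x||V|$. We use the following standard facts; see \cite{DT}. The operator $H$ has at most $1+\gamma$ eigenvalues, all negative and simple, and the rest of its spectrum is absolutely continuous. The Jost solutions $f_\pm(x,k)=e^{\pm ikx}m_\pm(x,k)$, $\operatorname{Im}k\ge0$, are given by
\[
m_+(x,k)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}V(y)m_+(y,k)\,dy
\]
and its mirror image. For real $k\ne0$ the transmission and reflection coefficients satisfy $|T|,|R_\pm|\le1$ and $Tf_\pm=\overline{f_\mp}+R_\mp f_\mp$. If $\phi$ vanishes on $(-\infty,0)$, then
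\begin{equation}\label{e:planch}
\|\phi(H)f\|_2^2=\frac1{2\pi}\sum_\pm\int_0^\infty|\phi(k^2)|^2|\langle f,T(k)f_\pm(\cdot,k)\rangle|^2dk .
\end{equation}

For $x\ge0$ the fraction in the integral equation is bounded by $\min(y,1/|k|)$. Iteration gives
\[
|m_\pm(x,k)|\le e^\gamma,\qquad|m_\pm(x,k)-1|\le\gamma e^\gamma/|kx|\qquad(\pm x>0).
\]
Hence $|Tf_\pm|\le2e^\gamma$ for all $x$ and real $k\neq0$. A normalized eigenfunction $u$ with eigenvalue $-\ka^2$ equals $c_\pm f_\pm(\cdot,i\ka)$. Since $|m_\pm|\ge\frac12$ for $\pm x\ge2\gamma e^\gamma/\ka$, normalization forces $|c_\pm|\le C_\gamma\sqrt\ka$. So $|u(x)|\le C_\gamma\sqrt\ka\,e^{-\ka|x|}$.

These bounds and \eqref{e:planch} give (D) and (P) with $A=A(\gamma)$. Since $\#S_j\le1+\gamma$, Theorem \ref{t:main}(a) applies. \qed

\subsection{Kernel formula for multisolitons}
Let $\cA\subset(0,\infty)$ be finite and let $c_a>0$ for $a\in\cA$. For $X\subset\cA$ put
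\[
w_x(X)=\prod_{a\in X}c_ae^{2ax}\prod_{\{a,b\}\subset X}\rho(a,b)^2,\qquad Z(x)=\sum_{X\subset\cA}w_x(X),
\]
where the second product is over pairs of distinct elements. The multisoliton potential with these data is $V=-2(\log Z)''$. We recall its classical properties \cite{KM,Hi,DT}. It is a Schwartz function with $R_\pm=0$. Its eigenvalues are $-a^2$, $a\in\cA$, and $V=-4\sum au_a^2$, where the $u_a$ are real normalized eigenfunctions. The function
\begin{equation}\label{e:Psi}
\Psi(x,k)=\frac{e^{ikx}}{Z(x)}\sum_{X\subset\cA}w_x(X)\prod_{a\in X}\frac{ik-a}{ik+a}
\end{equation}
equals both $T(k)f_+(x,k)$ and $f_-(x,-k)$, and
\begin{equation}\label{e:ker}
\phi(H)(x,y)=\frac1{2\pi}\int_\R\phi(k^2)\Psi(x,k)\overline{\Psi(y,k)}\,dk+\sum_{a\in\cA}\phi(-a^2)u_a(x)u_a(y).
\end{equation}

\begin{lemma}\label{l:sol}
Every $V\in\cR(K)$ satisfies $\|V\|_\infty\le2\max_{E\in K}|E|$, $\spec H\subset K\cup[0,\infty)$, and \textup{(D)}, \textup{(P)} with an absolute constant.
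\end{lemma}

\begin{proof}
Let $V$ be a multisoliton. By \eqref{e:Psi}, $|\Psi|\le1$ for real $k$. The product $\Psi(x,k)\Psi(x,-k)$ is an even rational function of $k$ that tends to $1$ at infinity. For $\operatorname{Im}k>0$ it equals $-2ik(H-k^2)^{-1}(x,x)$. Comparing residues gives
\[
|\Psi(x,k)|^2=1-\sum_{a\in\cA}\frac{2au_a(x)^2}{k^2+a^2},\qquad k\in\R .
\]
At $k=0$ we find $\sum2u_a^2/a\le1$. Thus $|V|\le2\max a^2$ and $\sum_{a\le r}u_a^2\le r/2$. Now (D) and (P) follow from \eqref{e:ker} on the diagonal.

If uniformly bounded potentials $V_l$ converge locally uniformly to $V$, then $H_l\to H$ on the common core $C_0^\infty$. So
\begin{equation}\label{e:strong}
\phi(H_l)\to\phi(H)\quad\text{strongly for all bounded continuous }\phi .
\end{equation}
The assertions therefore pass to the limit. For (D) we use a continuous majorant of the indicator.
\end{proof}

With Theorem \ref{t:main}(a), this proves the sufficiency in Theorem \ref{t:one}(b). The necessity follows from the next section, where the counterexample is found in $\cR(K)$.

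\section{Necessity of the condition on $K$}\label{s:nec}

Fix a nonzero $\phi\in C_0^\infty((0,1))$ with $0\le\phi\le1$.

\begin{proposition}\label{p:low}
Let $\cW(K)=\infty$ and $1<p<2$. Then the norms $\|\phi(tH)\|_{p\to p}$ are unbounded as $t$ ranges over $(0,\infty)$ and $V$ over the multisolitons with $\cA\subset S$.
\end{proposition}

Let $M\ge1$, and let $\delta\in(0,\frac14)$ be small in terms of $M$. Until the end of the proof of the proposition, $C$ and the constants in $O(\cdot)$ may depend on $M$ and $\phi$ but on nothing else. Put $g(a,b)=-\log\rho(a,b)$. We state three lemmas, deduce the proposition, and then prove the lemmas. The first one selects the eigenvalues.

\begin{lemma}\label{l:select}
There are $L>0$, numbers $1/L=\ka_0<\ka_1<\dots<\ka_m$, and nonempty sets
\[
\cA_i=\{a_{i,1},\dots,a_{i,n_i}\}\subset S\cap[\ka_i,(1+\delta)\ka_i],\qquad \#\cA_i=n_i,\quad 1\le i\le m,
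\]
such that, with $\eps_i=n_i/(\ka_iL)$,
\begin{gather}
\ka_{i-1}\le\delta\ka_i,\qquad\eps_i\le1,\qquad M\le\sum_i\eps_i\le M+1,\label{e:scales}\\
\sum_{\nu':\,0<|\nu'-\nu|\le w}g(a_{i,\nu},a_{i,\nu'})\le16\,\delta w/\eps_i\qquad\text{for all }i,\nu\text{ and }w\ge0 .\label{e:window}
\end{gather}
\end{lemma}

Let $\cA=\bigcup\cA_i$. To place the solitons, put $L_0=L$ and $L_i=L_{i-1}+2n_i/\ka_i$, so that $(1+2M)L\le L_m\le CL$. We obtain $[0,L_i]$ from $[0,L_{i-1}]$ by inserting $n_i$ rods of length $2/\ka_i$ at equally spaced points. For a shift $\theta_i\in(0,1)$ and $a=a_{i,\nu}$, the insertion point and the center of the rod are
\[
z_a=(\nu-1+\theta_i)L_{i-1}/n_i,\qquad q_a=z_a+(2\nu-1)/\ka_i .
\]
Both sequences have spacing at least $1/(\eps_i\ka_i)$. The map
\[
\pi_i(x)=x-\Big|(-\infty,x)\cap\bigcup_{a\in\cA_i}[q_a-\ka_i^{-1},q_a+\ka_i^{-1}]\Big|
\]
collapses each rod to its insertion point. It is nondecreasing and $1$-Lipschitz, maps $[0,L_i]$ onto $[0,L_{i-1}]$, and fixes every $x<0$. For $x\in\R$ write $x_m=x$ and $x_{i-1}=\pi_i(x_i)$.

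We choose $\theta_1,\dots,\theta_m$ in this order. Excluding finitely many values at each step, we ensure that no rod is inserted at the current position of an earlier center. Then for $a\in\cA_i$ there is exactly one point $x=\xi_a$ with $x_i=q_a$, and the points $\xi_a$ are distinct. Our multisoliton is defined by
\begin{equation}\label{e:ca}
\tfrac12\log c_a=-a\xi_a+\sum_{b:\,\xi_b<\xi_a}g(a,b).
\end{equation}
Finally, put
\[
t_a(x)=\ka_i|x_i-q_a|\quad(a\in\cA_i),\qquad\Pi=\prod_{a\in\cA}\tanh t_a,\qquad\Lambda=\sum_{a\in\cA}e^{-t_a}.
\]

The preimage under $\pi_l$ of an interval of length $d$ has length at most $(1+2\eps_l)d+2/\ka_l$. Iterating and using \eqref{e:scales}, we get
\begin{equation}\label{e:dist}
\ka_i|x-\xi_a|\le C(1+t_a(x)),\qquad a\in\cA_i .
\end{equation}
In particular
\begin{equation}\label{e:Lam}
\int_\R\Lambda\,dx\le C\sum_in_i/\ka_i\le CL .
\end{equation}

\begin{lemma}\label{l:wave}
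For $|k|\le1/L$ and $x\notin\{\xi_a\}$,
\[
\Psi(x,k)=(-1)^{\#\{a:\,\xi_a<x\}}e^{ikx_0}\Pi(x)+O\big(\delta(1+\Lambda(x))\big).
\]
\end{lemma}

\begin{lemma}\label{l:shift}
Let $\beta=\int_0^\infty(\tanh^pt-\tanh^2t)\,dt\in(0,1)$. The shifts can be chosen so that $\int_0^{L_m}\Pi^p\,dx\ge(1+2M)^\beta L$.
\end{lemma}

\subsection{Proof of Proposition \ref{p:low}}
Let $y\in[-2L,-L]$. Then $t_a(y)\ge\ka_iL\ge1/\delta$ for $a\in\cA_i$, so
\[
\Lambda(y)\le\sum_i\eps_i\ka_iLe^{-\ka_iL}=O(\delta).
\]
Since $1-\Pi\le2\Lambda$, Lemma \ref{l:wave} gives $\Psi(y,k)=e^{iky}+O(\delta)$. For $x\in[0,L_m]$ we have $x_0\in[0,L]$, so $|k(x_0-y)|\le1$ on the support of $\phi(9L^2k^2)$. Let $f=\chi_{[-2L,-L]}$. By \eqref{e:ker} and Lemma \ref{l:wave}, for almost every such $x$,
\[
|\phi(9L^2H)f(x)|\ge c_\phi\Pi(x)-C\delta(1+\Lambda(x)),\qquad c_\phi=\frac{\cos1}{6\pi}\int_\R\phi(k^2)\,dk .
\]
We have $(\Pi-\tau)_+^p\ge\Pi^p-p\tau$ for $\tau\ge0$, because $\Pi\le1$. So \eqref{e:Lam} and Lemma \ref{l:shift} yield
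\[
\|\phi(9L^2H)f\|_p^p\ge\big(c_\phi^p(1+2M)^\beta-C\delta\big)\|f\|_p^p .
\]
Take $M$ large and then $\delta$ small. \qed

\subsection{Proof of Lemma \ref{l:select}}
Choose $L'$ for which the sum in \eqref{e:W} is large in terms of $M$ and $\delta$, and let $L=L'/\delta$. Cover $[2^j,2^{j+1}]$ by $\lceil1/\delta\rceil$ intervals $[\ka,(1+\delta)\ka]$ with $2^j\le\ka\le2^{j+1}$. Since $\deg$ is subadditive in the set, one of the sets $S_j'=S_j\cap[\ka,(1+\delta)\ka]$ satisfies
\[
D:=\deg(S_j',T)\ge\deg(S_j,T)/\lceil1/\delta\rceil,\qquad T=2^jL'.
\]
Fix an integer $v$ with $2^{1-v}\le\delta$. We keep the indices $j$ with $T\ge1$ and $S_j'\ne\emptyset$ in the residue class modulo $v$ that contributes most to the sum. The corresponding numbers $\ka$ satisfy the first condition in \eqref{e:scales}.

Fix such a $j$. The compact set $S_j'$ has at least $D$ points. Choose Fekete points $b_0<\dots<b_{D-1}$ in it, that is, points that maximize $\prod_{k<l}\rho(b_k,b_l)$. The function $\prod_{l\ne k}\rho(\cdot,b_l)$ attains its maximum on $S_j'$ at $b_k$, and this maximum exceeds $e^{-T}$ by the minimality of $D$. Thus
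\[
\sum_{l\ne k}g(b_k,b_l)\le T\le\delta\ka L\qquad\text{for every }k .
\]
Put $a_\nu=b_{k(\nu)}$ for $1\le\nu\le\lceil D/4\rceil$, where $k(\nu)=\lfloor D\{\nu\sqrt2\}\rfloor$ and $\{\cdot\}$ is the fractional part. We have $\dist(h\sqrt2,\Z)\ge1/(4h)$ for integers $h\ge1$, and $|\nu-\nu'|<D/4$. Hence, for $\nu\ne\nu'$,
\[
|k(\nu)-k(\nu')|\ge\Big\lfloor\frac{D}{4|\nu-\nu'|}\Big\rfloor\ge\frac{D}{8|\nu-\nu'|}.
\]
So the indices $k(\nu')$ with $|\nu'-\nu|\le w$ are $D/(16w)$-separated. The function $g(a_\nu,\cdot)$ decreases away from $a_\nu$ on either side. Compare each term $g(a_\nu,a_{\nu'})$ with the terms $g(a_\nu,b_l)$, where $l$ runs from $k(\nu')$ towards $k(\nu)$ and stops before the next of these indices. This gives
\[
\sum_{0<|\nu'-\nu|\le w}g(a_\nu,a_{\nu'})\le16wT/D,
\]
which implies \eqref{e:window}.

By \eqref{e:deg}, the number $\eps=\lceil D/4\rceil/(\ka L)$ satisfies $\delta D/(8T)\le\eps\le2\delta$. The sum of these numbers is therefore at least $M$ by the choice of $L'$. Discarding some indices brings it into $[M,M+1]$. \qed

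\subsection{Proof of Lemma \ref{l:wave}}
Let $X_0=\{a:\xi_a<x\}$. Put $e_a=-1$ for $a\in X_0$ and $e_a=1$ otherwise. We write the sets in \eqref{e:Psi} as symmetric differences $X_0\triangle Y$. By \eqref{e:ca},
\begin{equation}\label{e:ratio}
\frac12\log\frac{w_x(X_0\triangle Y)}{w_x(X_0)}=-\sum_{a\in Y}y_a-\sum_{\{a,b\}\subset Y}e_ae_b\,g(a,b),
\end{equation}
where
\[
y_a=a|x-\xi_a|-{\sum_b}'g(a,b)
\]
and the prime restricts the sum to those $b$ with $\xi_b$ strictly between $x$ and $\xi_a$.

For $b\in\cA_l$, the inequality $\xi_b<x$ is equivalent to $q_b<x_l$. So $x_l-x_{l-1}$ differs from $2\ka_l^{-1}\#\{b\in\cA_l:\xi_b<x\}$ by at most $\ka_l^{-1}$. It follows that, for all real $x$ and $0\le i\le m$,
\begin{equation}\label{e:collapse}
x_i=x-\sum_{l>i}\frac2{\ka_l}\#\{b\in\cA_l:\xi_b<x\}+O(\delta/\ka_i).
\end{equation}

We claim that
\begin{equation}\label{e:ya}
y_a=t_a+O(\delta(1+t_a)).
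\end{equation}
Let $a\in\cA_i$, and sort the terms $b\in\cA_l$ of the primed sum by $l$.

\smallskip\noindent\textbf{Case a.} $l>i$. Subtracting \eqref{e:collapse} at $x$ and at $\xi_a$ gives
\[
\ka_i|x-\xi_a|-\sum_{l>i}\ {\sum_{b\in\cA_l}}'\,2\ka_i/\ka_l=t_a+O(\delta).
\]
Both terms on the left are $O(1+t_a)$ by \eqref{e:dist}. Also $a=(1+O(\delta))\ka_i$ and $g(a,b)=(1+O(\delta))2\ka_i/\ka_l$. So $a|x-\xi_a|$ and these terms together contribute $t_a+O(\delta(1+t_a))$ to $y_a$.

\smallskip\noindent\textbf{Case b.} $l=i$. These $b$ are within $\eps_it_a$ places of $a$ in the enumeration of $\cA_i$. By \eqref{e:window} they contribute at most $16\delta t_a$.

\smallskip\noindent\textbf{Case c.} $l<i$. The centers $q_b$ lie in an interval of length $t_a/\ka_i$, so there are at most $1+t_a$ of them for each $l$. As $g(a,b)\le C\delta^{i-l}$, the total is $O(\delta(1+t_a))$. This proves \eqref{e:ya}.

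\smallskip
Next we show that
\begin{equation}\label{e:pairs}
\sum_{\{a,b\}\subset Y}g(a,b)\le C\delta\sum_{a\in Y}(1+t_a).
\end{equation}
Assign each pair within $\cA_i$ to a member $a$ with $t_a\ge t_b$. Then $b$ is within $2\eps_it_a$ places of $a$, so the pairs assigned to $a$ contribute at most $32\delta t_a$. With $Y_i=Y\cap\cA_i$, the other pairs contribute at most
\[
C\sum_{l<i}\delta^{i-l}\,\#Y_l\,\#Y_i\le C\delta\sum_i(\#Y_i)^2 .
\]
The numbers $\ka_i(x_i-q_a)$, $a\in\cA_i$, are $1$-separated, so $(\#Y_i)^2\le C\sum_{a\in Y_i}(1+t_a)$. This proves \eqref{e:pairs}.

The factors in \eqref{e:Psi} are $(ik-a)/(ik+a)=-e^{-2i\arctan(k/a)}$. For $a\in\cA_l$ we have $|k|/a\le\delta$ and $\arctan(k/a)=(1+O(\delta))k/\ka_l$. Since $|k|\sum_ln_l/\ka_l\le M+1$, the case $i=0$ of \eqref{e:collapse} gives
\[
e^{ikx}\prod_{a\in X_0}\frac{ik-a}{ik+a}=(-1)^{\#X_0}e^{ikx_0}(1+O(\delta)).
\]
Put $v(Y)=\prod_{a\in Y}e^{-2t_a}$. By \eqref{e:ratio}, \eqref{e:ya} and \eqref{e:pairs},
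\[
\Psi(x,k)=(-1)^{\#X_0}e^{ikx_0}(1+O(\delta))\,\frac{\sum_Y(-1)^{\#Y}v(Y)e^{\omega_Y}}{\sum_Yv(Y)e^{\omega_Y'}},
\]
where $|\omega_Y|,|\omega_Y'|\le\sum_{a\in Y}\eta_a$ with $\eta_a=C\delta(1+t_a)$.

If $\omega_Y$ and $\omega'_Y$ are replaced by $0$, the denominator becomes $Z_0=\prod_a(1+e^{-2t_a})$ and the quotient becomes $\Pi$. For small $\delta$ we have $e^{-2t_a}(e^{\eta_a}-1)\le C\delta e^{-t_a}$. So this replacement changes each of the two sums by at most
\[
\prod_a(1+e^{-2t_a+\eta_a})-Z_0\le Z_0(e^{C\delta\Lambda}-1).
\]
The lemma follows when $\delta\Lambda$ is less than a small constant. Otherwise it is trivial, since $|\Psi|\le1$ and $\Pi\le1$. \qed

\subsection{Proof of Lemma \ref{l:shift}}
Let $\Pi_0=1$ and
\[
\Pi_i(x)=\Pi_{i-1}(\pi_i(x))\prod_{a\in\cA_i}\tanh(\ka_i|x-q_a|),\qquad J_i=\int_0^{L_i}\Pi_i^p\,dx,
\]
so that $\Pi_m=\Pi$ and $J_0=L$. Suppose that $\theta_1,\dots,\theta_{i-1}$ are fixed, and put $f=\chi_{[0,L_{i-1}]}\Pi_{i-1}^p$. Using $\prod u_a\ge1-\sum(1-u_a)$ for $u_a\in[0,1]$, we get
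\[
J_i\ge J_{i-1}+\sum_{a\in\cA_i}\Big(\frac{2f(z_a)}{\ka_i}-\int_0^{L_i}f(\pi_i(x))\big(1-\tanh^p(\ka_i|x-q_a|)\big)dx\Big).
\]
On $[0,L_i]$ we have $\pi_i(x)=z_a+h(x-q_a)$, where $h$ does not depend on $a$ or $\theta_i$. Indeed $h(0)=0$, $h'=0$ within distance $1/\ka_i$ of $(L_i/n_i)\Z$, and $h'=1$ elsewhere. For every real $\tau$,
\[
\int_0^1\sum_{a\in\cA_i}f(z_a+\tau)\,d\theta_i\le\frac{n_i}{L_{i-1}}J_{i-1},
\]
with equality for $\tau=0$. Also $\int_\R(1-\tanh^p|t|)\,dt=2(1-\beta)$. Substitute $x=q_a+u$, extend the $u$-integration to $\R$, and average over $\theta_i$. This gives
\[
\int_0^1J_i\,d\theta_i\ge J_{i-1}\Big(1+\beta\,\frac{2n_i}{\ka_iL_{i-1}}\Big)\ge J_{i-1}\Big(\frac{L_i}{L_{i-1}}\Big)^\beta .
\]
A function is at least its mean on a set of positive measure, so there is a permitted $\theta_i$ with $J_i\ge J_{i-1}(L_i/L_{i-1})^\beta$. Hence $J_m\ge(L_m/L)^\beta L$. \qed

\subsection{Proof of Theorem \ref{t:main}(b)}
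We combine the multisolitons of Proposition \ref{p:low} by placing them far apart; compare \cite{KV}. Let $V,V'$ have data $(\cA,c)$, $(\cA',c')$ with $\cA\cap\cA'=\emptyset$. Let $V^R$ be the multisoliton on $\cA\cup\cA'$ with the constants $c_a$ for $a\in\cA$ and
\[
c_b'e^{-2bR}\prod_{a\in\cA}\rho(a,b)^{-2}\qquad\text{for }b\in\cA'.
\]
As $R\to\infty$ we have $Z^R(x)\to Z(x)$ and $Z^R(x+R)/w_{x+R}(\cA)\to Z'(x)$, locally uniformly with all derivatives. Thus $V^R\to V$ and $V^R(\cdot+R)\to V'$ locally uniformly. The disjointness can always be arranged, because $\cW(K\cap[-\eta,0])=\infty$ for every $\eta>0$.

Fix $p_k\in(1,2)$ increasing to $2$. By induction, using Proposition \ref{p:low} and \eqref{e:strong}, we find multisolitons $V_l\in\cR(K)$, numbers $t_k>0$, and $f_k,g_k\in C_0^\infty$ with $\|f_k\|_{p_k}=\|g_k\|_{p_k'}=1$, such that
\[
|\langle\phi(t_kH_l)f_k,g_k\rangle|>k\quad(k\le l),\qquad|V_{l+1}-V_l|\le2^{-l}\ \text{ on }[-l,l].
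\]
The limit $V$ belongs to $\cR(K)$, so Lemma \ref{l:sol} applies to it. By \eqref{e:strong}, $\|\phi(t_kH)\|_{p_k\to p_k}\ge k$. Since $\|\phi(t_kH)\|_{2\to2}\le1$, interpolation gives
\begin{equation}\label{e:unb}
\sup_k\|\phi(t_kH)\|_{p_l\to p_l}=\infty\qquad\text{for every }l .
\end{equation}

For real $\alpha\in\ell^1$ let $\mu_\alpha=\sum_k\alpha_k\phi(t_k\cdot)$. This function vanishes on $(-\infty,0]$ and satisfies all the required derivative bounds. For $l,N\ge1$ the set
\[
\{\alpha\in\ell^1:\|\mu_\alpha(H)\|_{p_l\to p_l}\le N\}
\]
is closed, convex and symmetric. By \eqref{e:unb} it contains no ball about $0$, so its interior is empty. Baire's theorem gives an $\alpha$ outside all these sets. Then $\mu_\alpha(H)$ is unbounded on every $L^{p_l}$. By interpolation with $L^2$ and duality, it is unbounded on $L^p$ for every $p\ne2$. \qed

\end{document}
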